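\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\e{\epsilon}\def\d{\delta}\def\O{\Omega}\def\de{\partial}\def\z{\zeta}
\def\DD{\mathbb D}\def\HH{\mathcal H}
\def\PP{\mathcal P}\def\QQ{\mathcal Q}\def\ZZ{\mathcal Z}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Removable singularities for free boundaries without topological constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an effective removable singularities theorem for classical one-phase solutions in a planar annulus, with no assumption on topology or flatness. Away from two transition scales, the solution vanishes, or is close to one fixed half-plane solution, or is close to one fixed wedge. Under the topological hypothesis of Jerison and Kamburov, we recover their theorem with optimal bounds on slope and curvature. We also disprove their conjecture on finitely connected solutions, and we find the sharp distance separating a small circle from the rest of the free boundary.
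\end{abstract}

\maketitle

\section{Introduction}

The one-phase free boundary problem of Alt and Caffarelli \cite{AC} is
\begin{equation}\label{FBP}
\Delta u=0\ \text{ in }\O=\{u>0\},\qquad |\nabla u|=1\ \text{ on }F(u),
\end{equation}
where $F(u)$ is the boundary of $\O$ relative to the domain of $u$. We study solutions in the plane that need not be minimizing or stable.

\begin{definition}
A continuous function $u\ge0$ is a classical solution if $F(u)$ is a smooth embedded curve, possibly disconnected, with $u>0$ on one side and $u=0$ on the other, and $u$ is smooth up to $F(u)$ from the positive side and satisfies \eqref{FBP}.
\end{definition}

We write $z=x_1+ix_2$, $\DD=B_1$, and $A(r,R)=\{r<|z|<R\}$, which is empty if $r\ge R$. Some examples should be kept in mind:
\begin{itemize}
\item the half-plane solution $x_1^+$;
\item the disk complement $\rho\log^+(|z|/\rho)$;
\item the double hairpin \cite{HHP}, with free boundary $|x_2|=\rho(\pi/2+\cosh(x_1/\rho))$;
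\item the Scherk solutions \cite{BSS,T1}, whose zero phase is a periodic row of ovals.
\end{itemize}
The last three blow down to wedges $s|x_1|$, with $s=0$, $s=1$ and $0<s<1$, respectively.

Motivated by a theorem of Colding and Minicozzi on minimal annuli \cite{CM}, Jerison and Kamburov proved the following.

\begin{theorem}[{\cite[Theorem 1.4]{JK2}}]\label{thm:JK}
Let $u$ be a classical solution in $A(\d,1)$, and assume
\[
\tag{A} F(u)\text{ consists of two disjoint arcs, each with an endpoint on each boundary circle.}
\]
Given $\e>0$, there is $C$ such that, for small $\d$, the component of $\O\cap A(\d,1/C)$ adjacent to the hole coincides in $A(C\d,1/C)$ with the region above an $\e$-Lipschitz graph, after a rotation.
\end{theorem}

Hypothesis (A) constrains the entire free boundary, and the proof uses it both for non-degeneracy and to classify limits. Our main purpose is to remove it. The conclusion must then allow for wedges, and for a change of model at an intermediate scale. Indeed, near one of its tips the double hairpin looks like a half-plane solution, while from far away it looks like a wedge with perpendicular axis. Theorem \ref{thm:main} says that there are at most two changes of model, and that between them the model does not move at all.

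The difficulty lies in the wedge range. All wedges have the same Weiss energy, so both the slope and the axis might drift over many scales. Near the axis the free boundary may have any number of components, so it cannot be treated as a graph. We rule out drift by an exact identity (Lemma \ref{lem:identity}), which leads to an inequality of \L ojasiewicz type in the spirit of Simon \cite{S}.

Several earlier results are related to ours. Flat solutions with a hole are treated in \cite{JK1}. Feldman and Kim \cite{FK} prove a quantitative removability result for solutions with a defect. Fern\'andez-Real, Florit-Simon and Serra \cite{FFS1,FFS2} develop improvement of flatness in annuli in higher dimensions and apply it to solutions of finite index. An alternative between a flat regime and a two-graph regime appears in \cite{LZ}. Compactness without topological hypotheses is studied by Kriventsov and Weiss \cite{KW}.

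Closest to our treatment of wedges is Bi's classification \cite{Bi} of complete minimal surfaces of density two at infinity. These surfaces are linked to entire solutions of \eqref{FBP} by Traizet's correspondence \cite{T1}. Bi proves uniqueness of the tangent cone at infinity. Like us, he uses the tilt along the axis and an exceptional strip whose width is the $2/3$ power of an excess. Our results are local and uniform in the size of the hole, and we do not use the results of \cite{Bi}.

Section 2 contains the statements, and Section 3 collects basic estimates. In Section 4 we locate the transition scales. Sections 5 and 6 treat the flat range and the wedge range, and Section 7 completes the proofs of the removability theorems. Section 8 concerns finitely connected solutions. Section 9 lists what remains open.

\section{Main results}

We normalize the hole by assuming that
\begin{equation}\label{norm}
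\overline{F(u)}\text{ meets }\{|z|=2\d\}.
\end{equation}
This costs nothing, since the hole can be enlarged across an annulus that contains no free boundary. We allow $\d=0$, in which case \eqref{norm} means $0\in\overline{F(u)}$.

\begin{theorem}\label{thm:main}
Let $0\le\d<1/4$, and let $u$ be any classical solution in $A(\d,1)$ satisfying \eqref{norm}. There are radii $\d\le a\le b\le1$ such that, for every $\e>0$, the following hold with a constant $C$ depending only on $\e$.

a) $u=0$ in $A(C\d,a/C)$.

b) After a rotation, $|u-x_1^+|\le\e|z|$ in $A(Ca,b/C)$, and the positive phase there is $\{x_1>f(x_2)\}$ with $|f'|\le\e$.

c) After another rotation, there is a constant $s\in[0,1]$ such that
\[
\big|u-s|x_1|\big|\le\e|z|\quad\text{in }A(Cb,1/C).
\]

d) Let $A(r,R)\Subset A(Cb,1/C)$ with $R>4r$, and suppose that an arc $\gamma\subset F(u)\cap A(r,R)$ joins the two boundary circles. Then $s\ge1-\e$. Moreover, in the coordinates of (c), $\gamma\cap A(2r,R/2)$ is a graph $x_1=f(x_2)$ with $|f'|\le\e$.
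\end{theorem}

The examples above show that every $s\in[0,1]$ occurs and that the two rotations can differ. Under hypothesis (A) we obtain the optimal form of Theorem \ref{thm:JK}.

\begin{theorem}\label{thm:sharp}
There is an absolute constant $C$ with the following property. Let $u$ be a classical solution in $A(\d,1)$ satisfying (A), and let $T$ be the component of $\O\cap A(\d,1/C)$ adjacent to the hole. After a rotation, $T$ coincides in $A(C\d,1/C)$ with a set $\{x_1>f(x_2)\}$, and on $T\cap A(C\d,1/C)$,
\begin{equation}\label{sharp}
|\nabla u-e_1|\le C\Big(|z|+\frac{\d}{|z|}\Big),\qquad |D^2u|\le C\Big(1+\frac{\d}{|z|^2}\Big).
\end{equation}
\end{theorem}

The slope and the curvature of the graph therefore obey the same two bounds, and Theorem \ref{thm:JK} holds with a constant of order $1/\e$. None of the terms in \eqref{sharp} can be improved. Half of the double hairpin with $\rho=\d/3$ has curvature comparable to $\d/|z|^2$, and the complement of a unit disk whose boundary passes through $0$ has curvature $1$.

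\begin{cor}\label{cor}
Let $u$ be a classical solution in $\DD\setminus\{0\}$ with $0\in\overline{F(u)}$. Then $u(rz)/r$ converges as $r\to0$, and the limit is a rotation of $x_1^+$ or of $s|x_1|$ with $0\le s\le1$. If $F(u)$ has finitely many components, the singularity is removable: near $0$, $u$ is a classical solution or the sum of two classical solutions with disjoint positive phases.
\end{cor}

Conjecture 8.1 of \cite{JK2} concerns solutions in $\DD$ whose free boundary has at most $N$ curves. It predicts that the curvature is bounded outside finitely many disks of a fixed radius $r$, in each of which the free boundary is nearly a double hairpin or a single circle. As the authors explain, this means that no other curve comes within distance $r$ of a small circle. This fails already for $N=2$, and we determine the correct distance.

\begin{theorem}\label{thm:circles}
a) For all small $\rho>0$ there is a classical solution in $\DD$ whose free boundary consists of two closed curves of curvature $(1+o(1))/\rho$. Their distances from each other and from the origin are comparable to $1/\sqrt{\log(1/\rho)}$.

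b) For each $N$ there are $M,c>0$ with the following property. Let $u$ be a classical solution in $\DD$ whose free boundary has at most $N$ curves. Suppose that one of them is closed, meets $B_{1/2}$, has length $2\pi\rho$ with $\rho\le c$, and is at distance at least $M\rho$ from the others. Then it is at distance at least $c/\sqrt{\log(1/\rho)}$ from the others.
\end{theorem}

\section{Preliminary estimates}

We quote two facts about classical solutions.

\medskip\noindent
(F1) \cite[Lemma 3.1]{JK2}. If $u$ is a solution in $B_r(q)$ and $q\in F(u)$, then $|\nabla u|\le C$ in $B_{r/2}(q)$.

\medskip\noindent
(F2) \cite{AC,DS,KN}. For each $\eta>0$ there is $\eta'>0$ with the following property. If $u$ is a solution in $B_1$, $|u-x_1^+|\le\eta'$, and $u=0$ for $x_1<-\eta'$, then in $B_{1/2}$ the positive phase is $\{x_1>f(x_2)\}$, with $\|f\|_{C^3}\le\eta$ and $\|u-x_1\|_{C^3(\O\cap B_{1/2})}\le\eta$.

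\medskip
Put $\chi=1_\O$ and $g=u_{x_1}-iu_{x_2}$. The function $g$ is holomorphic in $\O$ and vanishes in the zero phase. Along $F(u)$ the form $g\,dz$ is imaginary with modulus $|dz|$, so
\begin{equation}\label{bdry}
g^2\,dz=-d\bar z\quad\text{along }F(u).
\end{equation}
Hence $g^2dz+\chi\,d\bar z$ is closed. In the sense of distributions, we have
\begin{equation}\label{eqs}
\bar\de(g^2)=\de\chi,\qquad \Delta u^2=2|\nabla u|^2 .
\end{equation}
Also, $\Delta u$ is arc length on $F(u)$, so that
\begin{equation}\label{length}
\HH^1(F(u)\cap B_r(q))\le C\sup_{B_{2r}(q)}u .
\end{equation}

\begin{lemma}[Lipschitz bound]\label{lem:lip}
Under the hypotheses of Theorem \ref{thm:main}, there is an absolute constant $L\ge1$ such that $u\le L|z|$ and $|\nabla u|\le L$ for $2\d\le|z|\le1/2$.
\end{lemma}

\begin{proof}
If $u$ is a solution in $B_r(q)$, then $u/r+|\nabla u|\le C(1+u(q)/r)$ in $B_{r/8}(q)$. This follows from (F1) if $F(u)$ meets $B_{r/4}(q)$, and from Harnack's inequality otherwise. Chaining around a circle of radius $r\in[2\d,1/2]$ gives
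\[
u/r+|\nabla u|\le C\Big(1+\min_{\de B_r}u/r\Big)\quad\text{for }\big||z|-r\big|<r/16 .
\]
It remains to bound the minimum. Let $r_0\in[2\d,r]$ be the largest radius of a circle on which $u$ has a zero. If $r_0<r$, the mean of $u$ over circles is affine in $\log|z|$ between $r_0$ and $r$. Its value and slope at $r_0$ are $O(r_0)$ by the estimate just proved. So the minimum is at most $Cr_0(1+\log(r/r_0))\le Cr$.
\end{proof}

\begin{lemma}[Density]\label{lem:density}
If $q\in\overline\O$ and $|\nabla u|\le L$ in $B_r(q)$, then $|\O\cap B_r(q)|\ge c(L)r^2$.
\end{lemma}

\begin{proof}
Let $V(\rho)=|\O\cap B_\rho(q)|>0$. The divergence theorem gives $\HH^1(F(u)\cap B_\rho(q))\le LV'(\rho)$ for almost every $\rho$. The isoperimetric inequality then gives $\sqrt V\le C(1+L)V'$, which we integrate.
\end{proof}

\begin{lemma}[Slope bound]\label{lem:slope}
If $q\in\O$ and $u+|\nabla u|\le L$ on $\overline{B_1(q)}$, with $L\ge 3$, then $\log|\nabla u(q)|\le C(L)u(q)$.
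\end{lemma}

\begin{proof}
Let $K=\log L$ and $\phi=\log|\nabla u|-3Ku(L-u)-K|z-q|^2$. Then $\phi\le0$ on the boundary of $\O\cap B_1(q)$. At a positive maximum we would have $|\nabla u|>1$, and hence $\Delta\phi=6K|\nabla u|^2-4K>0$, which is impossible. So $\phi(q)\le0$.
\end{proof}

\begin{lemma}[Compactness]\label{lem:compact}
Let $u_k$ be classical solutions with $u_k$ and $\nabla u_k$ locally uniformly bounded. Along a subsequence, $u_k\to u$ locally uniformly and in $H^1_{\rm loc}$, and $\chi_k\to\chi$ in $L^1_{\rm loc}$. The limit satisfies \eqref{eqs}, and $\chi$ takes only the values $0$ and $1$. On $\{u>0\}$, $u$ is harmonic and $\chi=1$.
\end{lemma}

\begin{proof}
By \eqref{length}, the measures $\Delta u_k=|D\chi_k|$ are locally bounded. This gives compactness of $\chi_k$. It also gives $\int\varphi|\nabla(u_k-u)|^2\le C\sup_{\operatorname{supp}\varphi}|u_k-u|$ for each cutoff $\varphi$, by integration by parts. The remaining assertions follow by passing to the limit.
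\end{proof}

\section{The transition scales}

Let $u$ be as in Theorem \ref{thm:main}. Write
\[
z=e^{t+i\theta},\qquad u=e^tw(t,\theta),\qquad t\in I=(\log2\d,\log\tfrac12).
\]
By Lemma \ref{lem:lip}, $w$ and $\nabla w$ are bounded by an absolute constant. We have $g=e^{-i\theta}(w+w_t-iw_\theta)$, and the first equation in \eqref{eqs} becomes
\begin{equation}\label{polar}
(\de_t+i\de_\theta)g^2=e^{-2i\theta}(\de_t-i\de_\theta)\chi .
\end{equation}
Let $\av{\cdot}$ denote the integral over $\theta\in[0,2\pi]$, and set
\[
y=\av{w^2},\quad \PP=\av{w_t^2},\quad m=\av{1-\chi},\quad E=\av{w_\theta^2-w^2-w_t^2+\chi},\quad\omega=2\pi-E .
\]
The quantity $E$ is a form of the Weiss energy \cite{W} that involves only one circle, and so does not see the hole. Derivatives in $t$ are taken in the sense of distributions.

\begin{lemma}[Monotonicity]
We have
\begin{equation}\label{omega}
\omega=2\PP-\tfrac12y''-y'+m,\qquad \omega'=-4\PP .
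\end{equation}
In particular $E$ has a Lipschitz, bounded, nondecreasing representative.
\end{lemma}

\begin{proof}
The second equation in \eqref{eqs} gives
\begin{equation}\label{gsq}
\av{|g|^2}=\tfrac12y''+2y'+2y .
\end{equation}
Therefore
\[
X:=\Re\av{e^{2i\theta}g^2}=2\av{(w+w_t)^2}-\av{|g|^2}=2\PP-\tfrac12y''.
\]
By the definition of $E$, we have $\omega=X-y'+m$. Multiplying \eqref{polar} by $e^{2i\theta}$ and integrating gives $X'+2X=-m'$. Hence $\omega'=-2X-y''=-4\PP$.
\end{proof}

The \emph{models} are the following pairs $(w_*,\chi_*)$ and their rotations. They are listed with their energies $E_*$:
\[
(0,0),\ E_*=0;\qquad (\cos^+\theta,\,1_{\{\cos\theta>0\}}),\ E_*=\pi;\qquad (s|\cos\theta|,\,1),\ 0\le s\le1,\ E_*=2\pi .
\]
We say that $u$ is \emph{$\eta$-close} to a model at $t_0$ if, on $|t-t_0|\le2$, we have $|w-w_*|\le\eta$ and $\|\chi-\chi_*\|_{L^1}\le\eta$.

\begin{lemma}[Homogeneous limits]\label{lem:models}
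For each $\eta>0$ there is $\tau>0$ with the following property. If $[t_0-3,t_0+3]\subset I$ and $E(t_0+3)-E(t_0-3)\le\tau$, then $u$ is $\eta$-close at $t_0$ to a model with $|E(t_0)-E_*|\le\eta$.
\end{lemma}

\begin{proof}
Take a sequence with $\tau\to0$, rescale so that $t_0=0$, and apply Lemma \ref{lem:compact}. The energies converge, and by \eqref{omega} the limit $w$ depends only on $\theta$. Equation \eqref{polar} becomes
\[
\chi_t-i\chi_\theta=\big[(w^2)''+2w^2-2w'^2\big]-i(w^2+w'^2)'.
\]
The bracket vanishes because $\Delta u^2=2|\nabla u|^2$. So $w^2+w'^2-\chi$ is constant.

On $\{w>0\}$ we have $w''+w=0$. Each component of this set is therefore a half circle on which $w=s\cos(\theta-\theta_0)$ for some $s>0$, and there the constant equals $s^2-1$. Almost everywhere on $\{w=0\}$ the constant equals $-\chi$.

If there is no component, then $\chi\equiv0$ or $\chi\equiv1$. If there is one, then $s=1$ and $\chi=0$ on the other half circle. If there are two, they have the same slope $s$. In that case Lemma \ref{lem:slope} gives $\log s\le Cs|\cos(\theta-\theta_0)|$ off the axis, so $s\le1$. In all cases $E=\av\chi$.
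\end{proof}

Define the transition scales by
\[
\log a=\sup\{t\in I:E(t)\le\pi/2\},\qquad \log b=\sup\{t\in I:E(t)\le3\pi/2\},
\]
where the supremum of the empty set is $\log2\d$.

\begin{lemma}[Three ranges]\label{lem:ranges}
For each $\eta>0$ there is $C$ with the following property. If $e^{t_0}$ belongs to $(C\d,a/C)$, $(Ca,b/C)$ or $(Cb,1/C)$, then $u$ is $\eta$-close at $t_0$ to a model with $E_*=0$, $\pi$ or $2\pi$, respectively. Moreover, $|E-E_*|\le\eta^2$ on $|t-t_0|\le3$.
\end{lemma}

\begin{proof}
Fix $\tau<\pi/4$. Since $E$ is bounded and monotone, Lemma \ref{lem:models} shows that every subinterval of $I$ of a certain length $\ell(\tau)$ contains a point where $E$ is within $\tau$ of $\{0,\pi,2\pi\}$. On $(\log a,\log b)$ the only possible value is $\pi$. If $t$ is farther than $\ell(\tau)$ from the ends of this interval, there are such points on both sides of $t$, so $|E(t)-\pi|\le\tau$. The other two intervals are treated in the same way. Now take $\tau$ small and apply Lemma \ref{lem:models} again.
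\end{proof}

\section{The flat range}

We say that $u$ is \emph{$\eta$-flat at scale $r$} if the following holds after rescaling to $r=1$ and rotating. In $A(1/2,2)$ the positive phase is $\{x_1>f(x_2)\}$ with $\|f\|_{C^3}\le\eta$, and $|u-x_1|+|g-1|+|g'|\le\eta$ there.

The idea of estimating $\log|g|$ in the holomorphic coordinate $U$ comes from \cite{JK1,JK2}. We use it with an explicit barrier.

\begin{prop}\label{prop:flat}
There is $\eta_0>0$ with the following property. Suppose that $u$ is $\eta$-flat at all scales in $[r_1,r_2]$, with $\eta\le\eta_0$. Then after a single rotation, the positive phase in $A(r_1,r_2)$ is $\{x_1>f(x_2)\}$ with $|f'|\le C\eta$, and $|u-x_1^+|\le C\eta|z|$ there. Moreover, in $\O\cap A(r_1,r_2)$,
\begin{equation}\label{flatest}
|g-1|\le C\eta\Big(\frac{|z|}{r_2}+\frac{r_1}{|z|}\Big),\qquad |g'|\le C\eta\Big(\frac1{r_2}+\frac{r_1}{|z|^2}\Big).
\end{equation}
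\end{prop}

\begin{proof}
The set $D=\O\cap A(r_1,r_2)$ meets each circle in a single arc, and the free boundary is nearly orthogonal to the circles. So $D$ is simply connected, and each $z\in D$ is joined to the midpoint $z_1$ of the inner arc by a path of length at most $C|z|$.

Let $U$ be holomorphic in $D$ with $\Re U=u$ and $\Im U(z_1)=0$. Then $U'=g$. We have $|U-zg|\le C\eta r_1$ at $z_1$, and $|(U-zg)'|=|zg'|\le C\eta$. Hence $|z|/2\le|U|\le2|z|$.

The harmonic function $\phi=\log|g|$ vanishes on $F(u)$, and $|\nabla\phi|\le C\eta/|z|$. Integrating along circles from the free boundary gives $|\phi|\le C\eta u/|z|$. We use this on the inner and outer arcs. The maximum principle then yields
\[
|\phi|\le C\eta\,\Re\Big(\frac U{r_2}+\frac{r_1}U\Big)=C\eta\,u\Big(\frac1{r_2}+\frac{r_1}{|U|^2}\Big)\quad\text{in }D .
\]
Since $|g'|=|g||\nabla\phi|$, the gradient estimate up to the boundary gives the second bound in \eqref{flatest} for $2r_1\le|z|\le r_2/2$. For the remaining $z$ it is part of the hypothesis.

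Rotate so that $g=1$ at a free boundary point of modulus $\sqrt{r_1r_2}$, and integrate $g'$. This gives the first bound, because $2\sqrt{r_1/r_2}\le|z|/r_2+r_1/|z|$. In particular, the rotations at all scales are within $C\eta$ of the identity, which proves the other assertions. (Define $f$ by linear interpolation across the hole.)
\end{proof}

Letting $r_1\to0$ and passing to a limit of the rotations, we see that the proposition also holds with $r_1=0$.

\section{The wedge range}

In any orthonormal coordinates $(x_1,x_2)$, put
\[
\QQ=\av{u_{x_2}^2},\qquad \ZZ=\av{(1-\chi)\cos^2\theta}.
\]
Near a wedge $s|x_1|$, each of $\PP$, $\QQ$ and $\ZZ$ is an integral of the square of something small. The next identity expresses the energy in terms of these quantities alone.

\begin{lemma}[Energy identity]\label{lem:identity}
$\omega=4\PP+2\ZZ+(\PP+\ZZ-\QQ)'$.
\end{lemma}

\begin{proof}
Let $Y=\Re\av{g^2+e^{-2i\theta}(1-\chi)}$. Integrating \eqref{polar} in $\theta$ gives
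\[
Y'=-2\av{(1-\chi)\cos2\theta}=2m-4\ZZ .
\]
We have $2u_{x_2}^2=|g|^2-\Re g^2$ and $2\cos^2\theta=1+\cos2\theta$. Using \eqref{gsq} and then \eqref{omega}, we find
\[
2(\QQ-\ZZ)=\tfrac12y''+2y'+2y-m-Y=2\PP+y'+2y-\omega-Y .
\]
Differentiating, and using \eqref{omega} again,
\[
2(\QQ-\ZZ-\PP)'=y''+2y'+4\PP-2m+4\ZZ=8\PP+4\ZZ-2\omega .\qedhere
\]
\end{proof}

\begin{lemma}[\L ojasiewicz inequality]\label{lem:loj}
For each $\sigma>0$ there are $\eta,C>0$ with the following property. Suppose that $u$ is $\eta$-close at $t_0$ to a wedge of slope $s\ge\sigma$, and that $\beta^2:=\int_{t_0-2}^{t_0+2}\PP\,dt\le\eta^2$. Then
\[
|\omega(t)|\le C\beta^{4/3}\quad\text{for }|t-t_0|\le2 .
\]
\end{lemma}

\begin{proof}
Take $t_0=0$, and let the wedge be $s|\cos(\theta-\theta_0)|$. Constants may depend on $\sigma$.

\emph{Step 1. Averaging in $t$.} Fix $\varphi\in C_0^\infty(-1,1)$ with $\varphi\ge0$ and $\int\varphi=1$, and let $\bar w(\theta)=\int\varphi w\,dt$. For $|t|\le2$ we have $\|w(t,\cdot)-\bar w\|_{L^2}\le2\beta$. Since $w$ is Lipschitz, it follows that
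\[
|w-\bar w|\le h:=C_1\beta^{2/3}.
\]
On the open set $\{\bar w>h\}$ we therefore have $w>0$, and hence $w_{tt}+2w_t+w_{\theta\theta}+w=0$, for all $|t|<2$. Consequently, on this set,
\[
\bar w''+\bar w=\int(\varphi'-2\varphi)w_t\,dt,
\]
and the right side has $L^2$ norm at most $C\beta$.

\emph{Step 2. The zero phase lies in a thin strip.} Let $J_+$ and $J_-$ be the components of $\{\bar w>h\}$ containing $\theta_0$ and $\theta_0+\pi$. Each contains an arc of length $2$ centered at that point. Solving the differential equation from $\theta_0$, we find $s_+$ and $\theta_+$ such that
\[
|\bar w-s_+\cos(\theta-\theta_+)|\le C\beta
\]
for as long as $\theta$ remains in $J_+$ and within $\pi$ of $\theta_0$. Comparison with the wedge gives $|s_+-s|+|\theta_+-\theta_0|\le C\eta$. Since $\bar w>h$ in $J_+$ and $\bar w=h$ at its endpoints, the endpoints are within $Ch$ of $\theta_+\pm\pi/2$. The same holds for $J_-$, with parameters $s_-$ and $\theta_-$.

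Thus $J_+$ and $J_-$ are distinct, hence disjoint, arcs of length $\pi+O(h)$. It follows that $\theta_-=\theta_++\pi+O(h)$. Rotate so that $\theta_+=0$. Then for $|t|\le2$,
\[
w>0\ \text{ where }|\cos\theta|>Ch,\qquad \big|w-s_\pm|\cos\theta|\big|\le Ch\ \text{ where }\pm\cos\theta\ge0 .
\]
In particular $\ZZ\le Ch^3$.

\emph{Step 3. The tangential derivative.} On the half annulus $\pm x_1>0$, let $v=u-s_\pm|x_1|$. Then $|v|\le Ch$, and $v$ is harmonic where $|x_1|>Ch$. We use the interior gradient estimate where $|x_1|\ge2Ch$ and the Lipschitz bound elsewhere. This gives $|x_1||\nabla v|\le Ch$ for $|t|\le1$. Therefore
\[
x_1u_{x_2}=x_1v_{x_2}=O(h),\qquad x_2u_{x_2}=|z|w_t+v-x_1v_{x_1}=|z|w_t+O(h).
\]
It follows that $|u_{x_2}|\le|w_t|+Ch$, and so $\int_{-1}^1\QQ\,dt\le Ch^2$.

Testing Lemma \ref{lem:identity} against $\varphi$ now gives $|\int\omega\varphi\,dt|\le Ch^2$. Finally, the oscillation of $\omega$ on $[-2,2]$ is $4\beta^2$.
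\end{proof}

\section{Proofs of the removable singularities theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We apply Lemma \ref{lem:ranges} with $\eta$ much smaller than $\e$.

a) In the first range the positive phase has small density, so it is empty by Lemma \ref{lem:density}.

b) Let $r$ be in the second range. After a rotation depending on $r$, Lemma \ref{lem:density} shows that $u=0$ in $A(r/4,4r)\cap\{x_1<-C\sqrt\eta\,r\}$. By (F2) and interior estimates,
\begin{equation}\label{allflat}
u\text{ is $\eta_1$-flat at every scale in }(Ca,b/C),
\end{equation}
where $\eta_1\to0$ as $\eta\to0$. Proposition \ref{prop:flat} now gives (b).

c) Let $J$ be the third range, in the variable $t$. For $t\in J$, let $s(t)$ be the slope of the wedge given by Lemma \ref{lem:ranges}. If $s(t)\le\e/2$ throughout $J$, take $s=0$. Otherwise fix $t_0\in J$ with $s(t_0)>\e/2$, and put
\[
\sigma=\e/4,\qquad t_j=t_0+j,\qquad \beta_j^2=\int_{t_j-2}^{t_j+2}\PP\,dt\le\eta^2 .
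\]
Let $\Psi(x)=\operatorname{sgn}(x)|x|^{1/4}$. If $t_j\in J$ and $s(t_j)\ge\sigma$, then Lemma \ref{lem:loj} and \eqref{omega} give
\[
\Psi(\omega(t_j-2))-\Psi(\omega(t_j+2))\ge\tfrac14\big(C\beta_j^{4/3}\big)^{-3/4}\cdot4\beta_j^2=c\beta_j .
\]
Suppose that this holds for $0\le j\le k$. The left sides telescope and $|\omega|\le\eta^2$, so $\sum_{j=0}^k\beta_j\le C_\e\eta^{1/2}$, independently of $k$. Hence $\|w(t,\cdot)-w(t_0,\cdot)\|_{L^2}\le C_\e\eta^{1/2}$ for $t_0\le t\le t_{k+1}$. By the Lipschitz bound,
\[
|w(t,\theta)-w(t_0,\theta)|\le C_\e\eta^{1/3}\quad\text{for }t_0\le t\le t_{k+1}.
\]
If $\eta$ is small and $t_{k+1}\in J$, this implies $s(t_{k+1})\ge\sigma$. By induction the estimate holds for all $t\ge t_0$ in $J$. The same argument applies for $t\le t_0$. So the wedge at $t_0$ works throughout $J$.

d) Apply (c) with $\e'\ll\e$ in place of $\e$. The length of $\gamma\cap A(3r/2,3r)$ is at least $3r/2$, so \eqref{length} bounds $s$ below by an absolute constant. Hence $\gamma$ lies in one nappe of the cone $|x_1|\le C\e'|z|$, say the upper one.

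The arc $\gamma$ divides the sector $S=A(r,R)\cap\{x_2>|x_1|\}$ into two parts. By symmetry, assume that the positive side of $\gamma$ faces the right part. Let $\tilde u$ equal $u$ on the right part and $0$ on the left part. Then $\tilde u$ is a classical solution in $S$, and
\[
|\tilde u-sx_1^+|\le C\e'|z|,\qquad \tilde u=0\ \text{ for }x_1<-C\e'|z| .
\]
Consider the disks $B_{\rho/4}(\rho e_2)$, $2r\le\rho\le R/2$, rescaled to unit size. As $\e'\to0$, any limit given by Lemma \ref{lem:compact} has the form $(s_\infty x_1^+,1_{\{x_1>0\}})$, and \eqref{eqs} forces $s_\infty=1$. So $s$ is as close to $1$ as we wish, and (F2) applies to $\tilde u$ in each disk. Thus $F(\tilde u)\cap A(2r,R/2)$ is a single graph with slope at most $\e$. This graph is $\gamma\cap A(2r,R/2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Fix a small absolute $\e$, and let $K$ be a constant for which Theorem \ref{thm:main} holds and \eqref{allflat} holds with $\eta_1=\eta_0$. We may assume that $\d$ is small. Set
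\[
M=7L,\qquad r_0=\frac1{2MK},\qquad R=\frac{r_0}{2K}.
\]
Let $T_0$ be the component of $\O\cap A(\d,r_0)$ adjacent to the hole. Then $v=u1_{T_0}$ is a classical solution in $A(\d,r_0)$. Let $a',b'$ be its transition scales, obtained by rescaling Theorem \ref{thm:main}. The free boundaries of $u$ and $v$ cross every circle, so part (a) gives $a,a'\le K^2\d$.

\emph{Step 1.} We claim that $\max(b,b')\ge R/(10K)$. If not, $A(R/10,2R)$ lies in the wedge range of both $u$ and $v$, and by (d) both slopes are at least $1-\e$. Choose coordinates in which the wedge of $u$ is $s|x_1|$. Since $v\le u$, the two axes nearly coincide, so $\pm Re_1\in T_0$.

Join these two points within $T_0$, and continue along the $x_1$-axis in both directions. We obtain a path $\ell$ in $\O$ from $-Mr_0e_1$ to $Mr_0e_1$. At both of its ends, $u\ge Mr_0/2$.

The free boundary meets both disks $B_{r_0/4}(\pm2r_0e_2)$, since otherwise (c) would contradict the mean value property. Join a free boundary point in each disk to $2r_0e_1$ by a segment. Let $\Sigma$ be the component containing $2r_0e_1$ of the part of this broken line that lies in $\O$. Then $\Sigma\subset A(r_0,3r_0)$, the ends of $\Sigma$ are on $F(u)$, and $\ell$ crosses $\Sigma$ exactly once.

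By (A), $\O$ is a Jordan domain. So $\Sigma$ divides it into two parts, each containing one end of $\ell$, and one of the parts stays away from $\de\DD$. On the portion of that part outside $B_{2\d}$, Lemma \ref{lem:lip} and the maximum principle give $u\le3Lr_0<Mr_0/2$. This contradiction proves the claim.

\emph{Step 2.} By Step 1 and \eqref{allflat}, one of $u$ and $v$ is $\eta_0$-flat at all scales in $[2K^3\d,c]$, with $c$ absolute. Apply Proposition \ref{prop:flat} to that function, and take $C$ large. Its positive phase in $A(C\d,1/C)$ is connected and satisfies \eqref{sharp}. Since $T\subset T_0$ and $T$ crosses the annulus, this positive phase is $T\cap A(C\d,1/C)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Apply Theorem \ref{thm:main} with $\d=0$. Since $0\in\overline{F(u)}$, we have $a=0$. For every $\e$, a punctured neighborhood of $0$ lies in range (b) if $b>0$, and in range (c) if $b=0$. In either case the family $u(rz)/r$ is Cauchy as $r\to0$, and its limit is as stated.

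Suppose that $b>0$. Then Proposition \ref{prop:flat} with $r_1=0$ shows that $g$ is Lipschitz up to $0$. So $U$ maps $\O$ near $0$ conformally onto a neighborhood of a boundary point in the right half-plane. Schwarz reflection of $\log g$ in the variable $U$ shows that $u$ is classical across $0$.

Suppose that $b=0$ and that $F(u)$ has finitely many components. Near $0$, the free boundary then consists of finitely many ends tending to $0$. By (d), we have $s\ge1-\e$, and each end is a graph in one nappe of a thin cone. Each nappe contains free boundary, by the mean value property. No positive phase lies between two consecutive graphs in the same nappe, by Lemma \ref{lem:density} applied to the restriction of $u$ to such a channel. So each nappe contains exactly two graphs, with zero phase between them.

Thus $\O$ has two components near $0$. The restriction of $u$ to either one has a zero phase of density close to $1/2$. By Lemma \ref{lem:ranges}, it falls under the case $b>0$.
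\end{proof}

\section{Small circles in finitely connected solutions}

The example below is a Weierstrass representation of the kind used in \cite{HHP,T1,Bi}. Small hollow vortices near balanced point configurations were constructed by Traizet \cite{T2}. Here two repelling circles are held together by an external harmonic field, which we make as strong as the positivity of $u$ allows.

\begin{proof}[Proof of Theorem \ref{thm:circles}(a)]
Let $d=4/\sqrt{\log(1/\rho)}$ and $I_\pm=[\pm d-\rho,\pm d+\rho]$. For $\lambda\ge0$, consider the odd function
\[
\ell(\z)=\frac12\int_{I_+\cup I_-}\frac{d\xi}{\z-\xi}-\lambda\z .
\]
On the upper side of $I_+$ we have $\ell=\psi-i\pi/2$, where
\[
\psi(x)=\operatorname{artanh}\frac{x-d}\rho+k(x),\qquad k(x)=\frac12\log\frac{x+d+\rho}{x+d-\rho}-\lambda x .
\]
The integral $\int_{I_+}\sinh\psi\,dx$ is positive if $k>0$ on $I_+$, and negative if $k<0$ on $I_+$. So we can choose $\lambda$ to make it vanish, and then $k$ has a zero in $I_+$. Thus
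\[
\lambda\sim\frac\rho{2d^2}=\frac\rho{32}\log\frac1\rho,\qquad |k|+\rho|k'|\le C\lambda\rho\ \text{ on }I_+ .
\]
On the complement of the two slits, define
\[
z(\z)=\int_0^\z(1+\cosh\ell)\,d\z,\qquad U(\z)=\int\sinh\ell\,d\z .
\]
On the upper side of $I_+$ we have $z'=1-i\sinh\psi$ and $U'=-i\cosh\psi$. By the choice of $\lambda$ and by symmetry, $z$ is single valued. The function $\Re U$ is single valued, even, and constant on the slits, and we normalize it to vanish there. Also, $|U'|=|z'|$ on the slits.

\emph{Step 1. Univalence.} In the upper half of $\overline\DD$ we have $-\Im\ell=\alpha/2+\lambda\Im\z$, where $\alpha$ is the total angle subtended by the slits. The ray $[1,\infty)$ subtends an angle of at least $\Im\z/2$, so $\alpha\le\pi-\Im\z/2$. Hence $|\Im\ell|<\pi/2$, and therefore $\Re z'>1$. By convexity,
\[
|z(\z_1)-z(\z_2)|\ge|\z_1-\z_2|\quad\text{on the closed upper half disk.}
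\]
The map $z$ is real on the real axis off the slits. Since $\psi$ is increasing, $\Im z=-\int_{d-\rho}^x\sinh\psi$ is positive in the interior of the upper side of $I_+$, and similarly on $I_-$. Moreover, $\Im z$ increases along vertical lines. So the upper half disk is mapped into the upper half-plane.

By reflection, $z$ is injective on the slit disk, and it opens the slits into Jordan curves $\Gamma_\pm$. Since $|z(\z)|\ge|\z|$, the image contains all points of $\DD$ exterior to these curves.

Near an endpoint $\z_0$ of a slit, $z$ and $U$ are holomorphic functions of $\sqrt{\z-\z_0}$ with nonzero derivatives. So the curves are smooth, and $\Re U\circ z^{-1}$ is smooth up to them. Their curvature is $\psi'/\cosh^2\psi=(1+o(1))/\rho$. Integrating $z'$ along the real axis shows that they lie at distance comparable to $d$ from $0$ and from each other.

\emph{Step 2. Positivity.} For $d+\rho<x\le1$ we have $\ell(x)\ge\rho/(x-d)-\lambda$, and hence $\sinh\ell(x)\ge\rho/(x-d)-2\lambda$. On the unit circle, $|\sinh\ell|\le2\lambda$. So on the unit circle
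\[
\Re U\ge\rho\log\frac{1-d}\rho-(2+\pi)\lambda>0 .
\]
By the maximum principle, $\Re U>0$ in the slit disk. The required solution is $\Re U\circ z^{-1}$, extended by zero inside $\Gamma_\pm$.
\end{proof}

The proof of (b) combines Theorem \ref{thm:main} with a virial identity. An identity of this type is used together with the isoperimetric inequality in \cite{Bi}, to characterize the catenoid.

\begin{proof}[Proof of Theorem \ref{thm:circles}(b)]
Call the given curve $\Gamma_0$, and move a point of $\Gamma_0\cap B_{1/2}$ to the origin. Constants $C_N$ depend only on $N$, and not on $M$. Since $u$ is subharmonic, it vanishes inside every closed curve of $F(u)$.

Let $\nu=\Delta u/2\pi$, and let $\bar u(q,r)$ be the mean of $u$ over $\de B_r(q)$. For $q\in F(u)$, Jensen's formula gives $\bar u(q,r)=\int_0^r\nu(B_t(q))\,dt/t$. By (F1) and \eqref{length}, $\nu(B_t(q))\le Ct$. Hence, if $q$ lies on a closed curve of length $2\pi\rho'\le2r$,
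\begin{equation}\label{jensen}
\rho'\log\frac r{\pi\rho'}\le\bar u(q,r)\le\mu\log\frac{Cr}\mu,\qquad \mu=\nu(B_r(q)).
\end{equation}

\emph{Step 1. The slope is small at all larger scales.} Let $\e$ be a small multiple of $1/N$. Apply Theorem \ref{thm:main} in $B_{1/2}\setminus\{0\}$, and let $K=C(\e)$. Then $a=0$. The circle of radius $4\rho$ misses $F(u)$, so (b) forces $b\le4K\rho$. For large $M$, the radius $M\rho/4$ is in the wedge range, and \eqref{jensen} gives $\bar u(0,M\rho/4)\le C\rho\log M$. So $s\le2\e$, and
\[
\sup_{B_r}u\le3\e r\quad\text{for }M\rho/4\le r<1/(2K).
\]

\emph{Step 2. All nearby curves have length $O(\rho)$.} Let $M\rho\le r\le R:=1/(100K)$. By Step 1 and \eqref{length}, the curves meeting $B_{8r}$ are closed and have total length at most $C\e r$. There are at most $N$ of them. So we can find a circle of radius in $(r/4,r/2)$, a circle of radius in $(4r,5r)$, and a radial segment joining them, all in $\O$ and at distance at least $r/(CN)$ from $F(u)$. Harnack's inequality, the maximum principle and \eqref{jensen} give
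\begin{equation}\label{doubling}
\sup_{B_{4r}}u\le C_N\,\bar u(0,r/2)\le C_N\,\nu(B_{r/2})\log(r/\rho).
\end{equation}

We claim that every curve meeting $B_R$ has length at most $C_N\rho$. We argue by induction, ordering the curves by their distance from $0$. Consider a curve other than $\Gamma_0$, at distance $r$ and of length $2\pi\rho'$. The inductive hypothesis gives $\nu(B_{r/2})\le C_N\rho$. Then \eqref{jensen} and \eqref{doubling} give
\[
\rho'\log\frac r{\pi\rho'}\le C_N\,\rho\log\frac r\rho .
\]
Since $\rho'\le C\e r$, this implies $\rho'\le C_N\rho$, which proves the claim.

By \eqref{doubling}, we now have $u\le C_N\rho\log(1/\rho)$ in $B_R$. Subtract from $u$ the logarithmic potential of $\nu$ restricted to the curves meeting $B_R$. The remainder $H$ is harmonic in $B_R$, and
\begin{equation}\label{H}
|D^2H|\le C_N\rho\log(1/\rho)\quad\text{in }B_{R/2}.
\end{equation}

\emph{Step 3. The nearest neighbors have comparable length.} Let $q_1$ be the point of $F(u)\setminus\Gamma_0$ nearest to $0$, and put $d=|q_1|\ge M\rho$. We may assume that $d$ is smaller than any given constant depending on $N$.

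By \eqref{jensen} and Harnack's inequality, $u\ge c_0\rho\log(d/\rho)$ in $A(d/4,3d/4)$, where $c_0$ is absolute. This annulus contains a fixed fraction of the circle $\de B_{d/2}(q_1)$. The upper bound in \eqref{jensen} then gives
\begin{equation}\label{mass}
\nu(B_{d/2}(q_1))\ge c_1\rho
\end{equation}
for an absolute constant $c_1>0$.

\emph{Step 4. The virial identity.} Let $\Lambda\ge2$ be large. For large $M$, all the curves in Step 2 have diameter at most $d$. So there is $D=2\Lambda^jd$, with $0\le j\le2N$, such that the closure of $A(D,\Lambda D)$ misses $F(u)$.

Let the curves in $B_D$ have lengths $2\pi\rho_i$, and let $Z$ be the union of their interiors. Let $\nu'$ be the restriction of $\nu$ to these curves. Denote its mass by $Q=\sum\rho_i$ and its barycenter by $\z_0$. In $\O\cap B_{\Lambda D}$,
\[
g(z)=\int\frac{d\nu'(\z)}{z-\z}+G(z),
\]
where $G$ is holomorphic in $B_{\Lambda D}$. By Step 2 and \eqref{H},
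\[
|G'|\le C_N\rho\big((\Lambda D)^{-2}+\log(1/\rho)\big)\quad\text{in }B_D .
\]

We compute $\frac1{2\pi i}\oint_{\de B_D}(z-\z_0)g^2\,dz$ in two ways. Moving the contour to the curves and using \eqref{bdry} and Stokes' theorem, we get $|Z|/\pi$. Expanding the square, we get $Q^2+2\int(\z-\z_0)G\,d\nu'$. Hence
\[
Q^2-\frac{|Z|}\pi=-2\int(\z-\z_0)\big(G(\z)-G(\z_0)\big)\,d\nu'\le8QD^2\sup_{B_D}|G'| .
\]
By the isoperimetric inequality and \eqref{mass}, the left side is at least
\[
Q^2-\sum\rho_i^2\ge2\rho(Q-\rho)\ge2c_1\rho^2 .
\]
Since $Q\le C_N\rho$, we obtain $1\le C_N\big(\Lambda^{-2}+D^2\log(1/\rho)\big)$. Fix $\Lambda$ large in terms of $N$. Then $d\ge1/\big(C_N\sqrt{\log(1/\rho)}\big)$. The distance from $\Gamma_0$ to the other curves is at least $d-\pi\rho\ge d/2$, and the proof is complete.
\end{proof}

\section{Final remarks and open questions}

Three natural problems are not settled by this paper. First, the rates in Theorem \ref{thm:sharp} are optimal, but our proof of Theorem \ref{thm:main}(c) gives no explicit dependence of $C$ on $\e$.

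\begin{question}
What is the optimal rate of approach to the wedge when the topology is arbitrary?
\end{question}

Second, Corollary \ref{cor} gives a unique blow-up at every isolated singularity, but it gives smoothness only for finite topology.

\begin{question}
Can infinitely many components of the free boundary of a classical solution in $\DD\setminus\{0\}$ accumulate at the origin?
\end{question}

Finally, Theorem \ref{thm:circles} identifies the radius that should replace the constant $r$ of \cite[Conjecture 8.1]{JK2} only in the case of circles.

\begin{question}
If the free boundary has at most $N$ curves, how close can two small double hairpin necks be to each other?
\end{question}

\begin{thebibliography}{FFS2}
\bibitem[AC]{AC} H. W. Alt and L. A. Caffarelli, \emph{Existence and regularity for a minimum problem with free boundary}, J. Reine Angew. Math. 325 (1981).
\bibitem[BSS]{BSS} G. R. Baker, P. G. Saffman and J. S. Sheffield, \emph{Structure of a linear array of hollow vortices of finite cross-section}, J. Fluid Mech. 74 (1976).
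\bibitem[Bi]{Bi} Y. Bi, \emph{Minimal surfaces with density two at infinity}, arXiv:2611.08212.
\bibitem[CM]{CM} T. H. Colding and W. P. Minicozzi II, \emph{Minimal annuli with and without slits}, J. Symplectic Geom. 1 (2001).
\bibitem[DS]{DS} D. De Silva, \emph{Free boundary regularity for a problem with right hand side}, Interfaces Free Bound. 13 (2011).
\bibitem[FK]{FK} W. M. Feldman and I. C. Kim, \emph{The pinning effect of dilute defects}, arXiv:2512.11152.
\bibitem[FFS1]{FFS1} X. Fern\'andez-Real, E. Florit-Simon and J. Serra, \emph{Improvement of flatness in annuli}, arXiv:2605.11110.
\bibitem[FFS2]{FFS2} X. Fern\'andez-Real, E. Florit-Simon and J. Serra, \emph{Finite index solutions to the Bernoulli problem in three dimensions are axially symmetric}, arXiv:2605.07913.
\bibitem[HHP]{HHP} L. Hauswirth, F. H\'elein and F. Pacard, \emph{On an overdetermined elliptic problem}, Pacific J. Math. 250 (2011).
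\bibitem[JK1]{JK1} D. Jerison and N. Kamburov, \emph{Structure of one-phase free boundaries in the plane}, Int. Math. Res. Not. (2016), arXiv:1412.4106.
\bibitem[JK2]{JK2} D. Jerison and N. Kamburov, \emph{Free boundaries subject to topological constraints}, arXiv:1902.00158.
\bibitem[KN]{KN} D. Kinderlehrer and L. Nirenberg, \emph{Regularity in free boundary problems}, Ann. Scuola Norm. Sup. Pisa 4 (1977).
\bibitem[KW]{KW} D. Kriventsov and G. S. Weiss, \emph{Rectifiability, finite Hausdorff measure, and compactness for non-minimizing Bernoulli free boundaries}, arXiv:2306.10131.
\bibitem[LZ]{LZ} Z. Long and J. Zhou, \emph{Global rigidity and the Hessian energy identity for the one-phase Bernoulli problem}, arXiv:2611.22799.
\bibitem[S]{S} L. Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. 118 (1983).
\bibitem[T1]{T1} M. Traizet, \emph{Classification of the solutions to an overdetermined elliptic problem in the plane}, Geom. Funct. Anal. 24 (2014).
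\bibitem[T2]{T2} M. Traizet, \emph{Hollow vortices and minimal surfaces}, arXiv:1407.5308.
\bibitem[W]{W} G. S. Weiss, \emph{Partial regularity for weak solutions of an elliptic free boundary problem}, Comm. Partial Differential Equations 23 (1998).
\end{thebibliography}

\end{document}
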